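\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\scal}{\mathrm{scal}}
\newcommand{\Ric}{\mathrm{Ric}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\newcommand{\Iall}{\mathcal{I}}
\newcommand{\Iw}{\mathcal{I}^{\ge}}
\newcommand{\Is}{\mathcal{I}^{>}}
\newcommand{\Iinv}{\mathcal{I}^{INV}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\Fl}{\mathcal{F}}

\begin{document}

\title{Weak versus strict dominant energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare the space of initial data sets on a closed manifold which satisfy the dominant energy condition with the subspace where the condition is strict. The only data which cannot be made strict to first order turn out to be the spacelike graphs in products $-dt^2+h$ with $h$ Ricci flat. Once these are removed, the two spaces are homotopy equivalent. On a spin manifold, the Mishchenko-twisted Dirac--Witten operator fails to be invertible precisely for the graphs over metrics with a parallel spinor on the universal cover. We show that the effect of these data on the homotopy type is to attach a suspension along two points. Hence all elements of homotopy groups detected by the Dirac--Witten operator survive in the larger space, on every closed spin manifold.
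\end{abstract}

\maketitle

\section{Introduction}

A spacelike hypersurface in a spacetime inherits a Riemannian metric and a second fundamental form. The dominant energy condition imposes an inequality on this pair which generalizes non-negativity of the scalar curvature. The topology of the space of all such pairs on a fixed manifold has recently been investigated by index theoretic methods, see \cite{Gl1}, \cite{Gl2}, \cite{AG} and \cite{GG}. These methods apply in the first place to the strict inequality. The condition which occurs in general relativity is the weak one, however, as it has to allow for vacuum regions and for radiation. Our subject is the problem of passing from one to the other.

Throughout, $M$ is a closed connected oriented manifold of dimension $n\ge2$, and spaces of tensor fields carry the $C^\infty$-topology.

\begin{definition}
Let $\Iall$ be the space of \emph{initial data sets} $x=(g,k)$, where $g$ is a Riemannian metric and $k$ is a symmetric $2$-tensor on $M$. Put
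\[
\rho=\tfrac12\bigl(\scal_g+(\tr k)^2-|k|^2\bigr),\qquad j=\Div k-d\tr k .
\]
We write $\Iw\subset\Iall$ for the subspace where $\rho\ge|j|$ everywhere, and $\Is$ for the subspace where $\rho>|j|$ everywhere.
\end{definition}

The space $\Is$ is never empty. It contains the expanding and contracting data $x_\pm(g)=(g,\pm\tau(g)g)$, where $\tau(g)=(1+\max|\scal_g|)^{1/2}$. We fix a metric $g_*$ and abbreviate $x_\pm=x_\pm(g_*)$.

The borderline objects for us are the following.

\begin{definition}
Let $\Fl$ be the space of Ricci flat metrics on $M$. A \emph{static slice} is the initial data set induced on the graph of a function $f\colon M\to\R$ in $(\R\times M,-dt^2+h)$, where $h\in\Fl$ and $|df|_h<1$. The static slices form a subspace $\St\subset\Iw$, on which $\rho=0$ and $j=0$.
\end{definition}

\begin{theorem}\label{thm:A}
The inclusion $\Is\hookrightarrow\Iw\setminus\St$ is a homotopy equivalence. Moreover, $\Is$ is dense in $\Iw$.
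\end{theorem}

\begin{corollary}\label{cor:noRF}
If there is no Ricci flat metric on $M$, then $\Is\hookrightarrow\Iw$ is a homotopy equivalence.
\end{corollary}

No spin structure is needed here. Corollary \ref{cor:noRF} applies, for example, whenever $\pi_1(M)$ is not virtually abelian.

The model for our results is the work of Schick and Wraith \cite{SW} on scalar curvature. They use the Ricci flow to deform all metrics of non-negative scalar curvature into positive ones, apart from the Ricci flat metrics. Among the latter, they identify those with non-invertible Mishchenko-twisted Dirac operator as the ones with a parallel spinor on the universal cover. Finally, the stability theory of special holonomy shows that these metrics cannot interfere with any index invariant. We will carry out the same three steps for initial data sets.

For the second step, suppose that $M$ is spin. An initial data set then has a Dirac--Witten operator $\overline D$, which we recall in Section \ref{sec:Killing}. It can be twisted with the Mishchenko bundle, whose fibre is the maximal $C^*$-algebra of $\pi_1(M)$. If the twisted operator is invertible, then so is $\overline D$ itself, and so is its twist by any flat Hermitian bundle; compare \cite[Section 3]{SW}.

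\begin{definition}
If $M$ is spin, let $\Iinv\subset\Iall$ consist of the data for which the Mishchenko-twisted Dirac--Witten operator is invertible. For arbitrary $M$, let $\Fl^s\subset\Fl$ consist of the metrics whose universal cover is spin and has a non-zero parallel spinor, and let $\St^s\subset\St$ be the space of static slices with $h\in\Fl^s$.
\end{definition}

The comparison of $\Is$ with $\Iw$ was taken up by Ammann and Gl\"ockle \cite{AG}. They showed that for data in $\Iw$, an element of the kernel of the untwisted operator is a parallel spinor, of timelike or of lightlike type, and that $\pi_1(M)$ must then be virtually solvable of derived length at most two. This extends the index invariants to $\Iw$ on manifolds whose topology excludes such spinors. Gicquaud and Gl\"ockle \cite{GG} treat the weak condition by the same exclusion. The lightlike case leads to pp-waves, which are studied in \cite{AGK}. We determine the exceptional data completely.

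\begin{theorem}\label{thm:B}
If $M$ is spin, then $\Iw\setminus\Iinv=\St^s$.
\end{theorem}

In particular, even in the lightlike case the data are vacuum, $M$ has a Ricci flat metric, and $\pi_1(M)$ is virtually abelian.

At the third step the analogy with \cite{SW} breaks down. There the exceptional metrics form path-components of their own. Here they do not: for $h\in\Fl^s$, the path $s\mapsto(h,sh)$ runs from contracting to expanding strict data through a point of $\St^s$. Our main result says that up to homotopy this is all that happens. We denote by $\Sigma$ the unreduced suspension.

\begin{theorem}\label{thm:C}
Attach $\Sigma\Fl^s$ to $\Iw\setminus\St^s$ by identifying its two vertices with $x_+$ and $x_-$. Then the inclusion of $\Iw\setminus\St^s$ extends to a homotopy equivalence
\[
(\Iw\setminus\St^s)\cup_{\{x_+,x_-\}}\Sigma\Fl^s\longrightarrow\Iw .
\]
In particular, $\pi_m(\Iw\setminus\St^s)\to\pi_m(\Iw)$ is split injective for every $m\ge1$ and every base point. If $\Fl=\Fl^s$, then
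\[
\Iw\simeq\Is\cup_{\{x_+,x_-\}}\Sigma\Fl .
\]
\end{theorem}

The equality $\Fl=\Fl^s$ holds if $n\le3$. By \cite{SW} it also holds for every spin manifold with non-zero Rosenberg index, such as a torus or the K3 surface. We know of no closed manifold for which it fails. Should there be one, we do not determine the contribution of $\St\setminus\St^s$ to the homotopy type. By Theorem \ref{thm:B}, this has no bearing on the index invariants.

Theorem \ref{thm:C} also shows that Corollary \ref{cor:noRF} needs its hypothesis. If $\Fl^s\ne\emptyset$, then $\Is\hookrightarrow\Iw$ either identifies two path-components or fails to be onto on $\pi_1$.

The main tool is a substitute for the Ricci flow. Call $x\in\Iw$ \emph{improvable} if there are a pair $\xi$ of symmetric $2$-tensors and $c>0$ such that $x+t\xi$ satisfies $\rho-|j|\ge ct$ for all small $t>0$.

\begin{theorem}\label{thm:D}
An initial data set in $\Iw$ is improvable if and only if it is not a static slice.
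\end{theorem}

That obstructions to deforming the constraints come from Killing fields is due to Moncrief \cite{Mo} in the vacuum case. For the dominant energy condition it is due to Corvino and Huang \cite{CH} and to Huang and Lee \cite{HL}, who obtain a null perfect fluid spacetime. In our setting a convexity argument shows that the Killing field is causal, and the work lies in proving that the spacetime is then a product. For an everywhere timelike Killing field this is classical and goes back to Lichnerowicz. For the length of a causal Killing field, Hirsch and Huang \cite{HH} have proved a strong maximum principle. Our argument is a global one, based on almost maximal slices, and it also settles the case of a field which is null everywhere.

For Theorem \ref{thm:C} we combine the Jang equation and the identity of Schoen and Yau \cite{SY} with the stability of metrics with parallel spinors. This shows that $\Iw$ has exactly two sides near $\St^s$, an expanding and a contracting one. The underlying second order effect was observed for vacuum perturbations of flat tori by Brill and Deser \cite{BD}.

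We give two applications. Gl\"ockle \cite{Gl1} constructed an index difference $\pi_m(\Is)\to KO_{n+m}$ and used it to find non-trivial homotopy groups of $\Is$. His conclusions now hold for the weak condition with no further hypothesis.

\begin{theorem}\label{thm:E}
Let $M$ be spin. For every $m\ge1$ and every base point, the homomorphism $\pi_m(\Is)\to\pi_m(\Iinv)$ factors through $\pi_m(\Iw)$. If $n\ge6$ and $g_0$ is a metric of positive scalar curvature, then $\pi_m(\Iw,(g_0,0))$ has a non-trivial homomorphism to $KO_{n+m}$ whenever $n+m\equiv0,1,2,4 \bmod 8$.
\end{theorem}

Among the new cases are simply connected Calabi--Yau threefolds and $G_2$-manifolds, and their products with tori. These carry both positive scalar curvature metrics and parallel spinors, so no argument by exclusion can apply to them.

Next, $x_+$ and $x_-$ lie in different path-components of $\Is$ if $M$ is a spin manifold which has non-zero $\alpha$-invariant or is enlargeable \cite{Gl1}, \cite{Gl2}.

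\begin{theorem}\label{thm:F}
Suppose that $x_+$ and $x_-$ lie in different path-components of $\Is$.
\begin{enumerate}
\item Every path from $x_-$ to $x_+$ in $\Iw$ contains a static slice. Such a path exists if and only if $M$ has a Ricci flat metric.
\item Let a globally hyperbolic spacetime satisfy the dominant energy condition and be foliated by spacelike Cauchy hypersurfaces $\{t\}\times M$. Then it is impossible that one leaf has positive and another has negative mean curvature.
\end{enumerate}
\end{theorem}

If the expanding leaf comes first, (2) can also be approached through a maximal slice between the two leaves. For a bounce, where the order is reversed, the leaves are not barriers.

The paper is organized as follows. Section \ref{sec:def} contains the proofs of Theorems \ref{thm:A} and \ref{thm:C}, with Theorem \ref{thm:D} taken for granted. In Section \ref{sec:Killing} we study causal Killing fields and prove Theorems \ref{thm:D} and \ref{thm:B}. The applications are derived in Section \ref{sec:appl}.

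\section{Proofs of the deformation results}\label{sec:def}

Our sign conventions are $\Delta=\Div\nabla$ and $k=\bar g(\overline\nabla\nu,\cdot)$, where $\nu$ is the future unit normal. An initial data set $x$ determines the Lorentzian vector bundle $\overline TM=\R\nu\oplus TM$ and the linear form
\[
T_x(a\nu+W)=a\rho+j(W)
\]
on it. In a spacetime with Einstein tensor $\overline G$ we have $T_x=\overline G(\nu,\cdot)$. Call a linear form on $\overline TM$ \emph{dominant} if it is non-negative on all future causal vectors, and \emph{strictly dominant} if it is positive on the non-zero ones. Thus $x$ lies in $\Iw$, respectively $\Is$, exactly if $T_x$ is dominant, respectively strictly dominant.

To work with a fixed cone, let $b_g\colon(TM,g_*)\to(TM,g)$ be the positive symmetric isometry, and put $\Phi(x)=(\rho,j\circ b_g)$. Let $\mathcal C$ be the open convex cone of continuous pairs $(r,\omega)$ with $r>|\omega|_{g_*}$. Then $\Is=\Phi^{-1}(\mathcal C)$ and $\Iw=\Phi^{-1}(\overline{\mathcal C})$. From
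\begin{equation}\label{eq:taylor}
\Phi(x+t\xi)=(1-t)\Phi(x)+t\bigl(\Phi(x)+D\Phi_x\xi+O(t)\bigr)
\end{equation}
we see that $x\in\Iw$ is improvable if there is $\xi$ with
\begin{equation}\label{eq:impr}
\Phi(x)+D\Phi_x\xi\in\mathcal C .
\end{equation}
Conversely, if $\xi$ is as in the definition of improvability, then a small positive multiple of it satisfies \eqref{eq:impr}. Condition \eqref{eq:impr} is open in $x$ and convex in $\xi$. In particular, Theorem \ref{thm:D} implies that $\St$ is closed.

We also need the effect of a conformal change of the spacetime metric. For functions $f,N$ on $M$ and $s\in\R$ put
\[
C_s(g,k)=\bigl(e^{2sf}g,\ e^{sf}(k+sNg)\bigr).
\]
The densities $\rho',j'$ of these data are given by
\begin{equation}\label{eq:conf}
\begin{split}
e^{2sf}\rho'&=\rho+s(n-1)(N\tr k-\Delta f)+s^2\tfrac{n-1}2\bigl(nN^2-(n-2)|df|^2\bigr),\\
e^{sf}j'&=j+s(n-1)\bigl(k(\nabla f,\cdot)-dN\bigr)+s^2(n-1)N\,df .
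\end{split}
\end{equation}
So $C_s(g,k)\in\Is$ if and only if the two right hand sides define a strictly dominant form for $g$.

Given $x=(g,k)$ and $f$, we will always take
\begin{equation}\label{eq:hN}
N=(1+|df|_g^2)^{1/2},\qquad h=g+df^2,\qquad k^0=N^{-1}\nabla^2_gf,\qquad\kappa=k-k^0 .
\end{equation}
Then $(g,k^0)$ is the data set induced on the graph of $f$ in $-dt^2+h$, and $dN=k^0(\nabla f,\cdot)$. The right hand sides of \eqref{eq:conf} become $T_x+sA+s^2B$, where
\begin{equation}\label{eq:AB}
A=(n-1)\bigl(N\tr_g\kappa,\ \kappa(\nabla^gf,\cdot)\bigr),\qquad B=(n-1)\bigl(\tfrac n2+|df|_g^2,\ N\,df\bigr).
\end{equation}
The form $B$ is strictly dominant.

\begin{proof}[Proof of Theorem \ref{thm:A}] (Assuming Theorem \ref{thm:D}.)
The space $\Iw\setminus\St$ is metrizable. A partition of unity therefore yields a continuous map $x\mapsto\xi(x)$ on it which satisfies \eqref{eq:impr}. By \eqref{eq:taylor} and a second partition of unity, there is a continuous function $\delta>0$ such that $x+t\xi(x)\in\Is$ for $0<t\le\delta(x)$. The homotopy $x+t\delta(x)\xi(x)$, $0\le t\le1$, starts at the identity and takes values in $\Is$ for $t>0$. This proves the first assertion, and it shows that $\Iw\setminus\St$ lies in the closure of $\Is$.

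For a static slice $x$ we have $T_x=0$ and $\kappa=0$. Hence $C_s(x)\in\Is$ for all $s\ne0$, and $x$ lies in the closure as well.
\end{proof}

We now turn to the structure of $\Iw$ near $\St^s$. Let $\lambda(h)$ be the lowest eigenvalue of $-4\Delta_h+\scal_h$, and let $u>0$ be the eigenfunction with $\int u^2dv_h=1$. According to Perelman \cite{Pe},
\begin{equation}\label{eq:perelman}
D\lambda_h(\gamma)=-\int_M\langle\Ric_h-2\nabla^2\log u,\gamma\rangle\,u^2dv_h .
\end{equation}
Special holonomy enters our argument only through the following result.

\begin{theorem}[\cite{AKWW}, \cite{DWW}, \cite{Ha}]\label{thm:stab}
The set $\Fl^s$ is open and closed in $\Fl$, and it is a smooth submanifold of the space of metrics. Every $h_0\in\Fl^s$ has a $C^{2,\alpha}$-neighbourhood on which $\lambda\le0$.
\end{theorem}

The first sentence is from \cite{AKWW}. The second is \cite[Theorem A]{Ha}, whose hypotheses of linear stability and integrability are supplied by \cite{DWW} and \cite{AKWW}.

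To apply this to initial data sets we need a preferred choice of $f$. Fix a point $p_0\in M$.

\begin{lemma}\label{lem:jang}
For $x\in\Iall$ there is at most one pair $(f,\sigma)\in C^\infty(M)\times\R$ with $f(p_0)=0$ and
\begin{equation}\label{eq:jang}
\tr_h\kappa=\sigma .
\end{equation}
The set of $x$ for which it exists is open and contains $\St$, and $(f,\sigma)$ depends continuously on $x$.
\end{lemma}

\begin{proof}
Equation \eqref{eq:jang} is a quasilinear elliptic equation which involves only $df$ and $\nabla^2f$. Given two solutions, evaluation at a maximum and at a minimum of $f_1-f_2$ shows that $\sigma_1=\sigma_2$. Then $f_1=f_2$ by the strong maximum principle. The same argument shows that the linearization in $(f,\sigma)$ is injective. As it has index zero, it is an isomorphism. We conclude by elliptic regularity and the implicit function theorem, applied in each H\"older space. A static slice has a solution with $\kappa=0$ and $\sigma=0$.
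\end{proof}

It follows that $\St$ is homeomorphic to the space of pairs $(h,f)$ with $h\in\Fl$, $f(p_0)=0$ and $|df|_h<1$. Thus $\St^s$ is open and closed in $\St$, and scaling $f$ to zero is a deformation retraction of $\St^s$ onto $\Fl^s$.

For the rest of this section, $f$ and $\sigma$ are given by Lemma \ref{lem:jang}, and $N,h,\kappa$ by \eqref{eq:hN}. The graph of $f$ identifies $\overline TM$ with $\R\partial_t\oplus(TM,h)$. Here $\nu=N(\partial_t+\nabla^hf)$ and $dv_h=N\,dv_g$. For a function $E$ and a vector field $J$ we write $[E,J]$ for the form
\[
\alpha\partial_t+X\longmapsto N\bigl(\alpha E+h(J,X)\bigr).
\]
It is dominant if and only if $E\ge|J|_h$. We put
\[
q=N^{-1}\bigl(\kappa-(\tr_g\kappa)g\bigr)^{\sharp},\qquad Z=q(df,\cdot),\qquad Q=(\tr_g\kappa)^2-|\kappa|_g^2,
\]
where $\sharp$ raises both indices using $g$. The map $\kappa\mapsto q$ is a linear isomorphism at each point. In the expressions involving $q$ below, all further contractions use $h$.

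\begin{lemma}\label{lem:EJ}
Let $G_h=\Ric_h-\frac12\scal_hh$. Then $T_x=[E,J]$ and $A=(n-1)[N\sigma,Z]$, where
\begin{align}
E&=\tfrac12\scal_h-\Div_hZ+\tfrac12Q,\label{eq:E}\\
J&=G_h(\nabla^hf)+\Div_hq-\tfrac12Q\,\nabla^hf.\label{eq:J}
\end{align}
\end{lemma}

\begin{proof}
We expand $T_x$ in powers of $\kappa$. The Einstein tensor of $-dt^2+h$ is $G_h+\frac12\scal_hdt^2$, which gives the first terms. For the others, write a section of $\overline TM$ as $U=a\nu+W=\alpha\partial_t+X$. Then
\[
a=N(\alpha-df(X)),\qquad \alpha=aN+df(W),\qquad g(W,\cdot)=h(X,\cdot)-\alpha\,df .
\]
The quadratic part of $T_x(U)$ is $\frac12aQ$, which gives the last terms. With $p=\kappa-(\tr_g\kappa)g$, the linear part is $-a\langle k^0,p\rangle_g+(\Div_gp)(W)$. The tangential part of the derivative of $U$ along the graph is
\[
ak^0+g(\nabla^gW,\cdot)=h(\nabla^hX,\cdot)-d\alpha\otimes df .
\]
So the integral of the linear part against $dv_g$ equals
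\[
\int_M\bigl(q(d\alpha,df)-\langle q,\nabla^hX\rangle\bigr)dv_h=\int_M\bigl(-\alpha\Div_hZ+h(\Div_hq,X)\bigr)dv_h .
\]
As $U$ is arbitrary, we obtain the middle terms.

Finally, $A(U)=(n-1)(\alpha\tr_g\kappa+p(\nabla^gf,W))$ by \eqref{eq:AB}. Now insert the formula for $g(W,\cdot)$ and use
\[
\tr_g\kappa-p(\nabla^gf,\nabla^gf)=N^2\tr_g\kappa-\kappa(\nabla^gf,\nabla^gf)=N^2\tr_h\kappa .\qedhere
\]
\end{proof}

The next lemma says that the single number $\sigma$ controls the distance from being static. In it, and in the subsequent proof, the symbols $O$ and $o$ refer to an arbitrary sequence of data $x\in\Iw$ converging to a point of $\St^s$. Along such a sequence $h$, $f$, $u$ and $u^{-1}$ are bounded in every $C^l$-norm, while $\kappa$ and $\Ric_h$ tend to zero in every $C^l$-norm.

\begin{lemma}\label{lem:est}
There is $m\in\mathbb N$ such that
\[
\|E\|_{L^1}+\|J\|_{L^1}=O(\sigma^2),\qquad\|\kappa\|_{L^2}+\|\Ric_h\|_{H^{-m}}=O(|\sigma|).
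\]
For every $l$ we have $\|\kappa\|_{C^l}^2+\|\Ric_h\|_{C^l}^2=o(|\sigma|)$.
\end{lemma}

\begin{proof}
We start with the argument of Schoen and Yau. Put $w=N^{-1}\nabla^gf$ and $\omega=\kappa(w,\cdot)$. Since $g^{-1}=h^{-1}+w\otimes w$, we have
\[
Z=h^{-1}\omega-\sigma w,\qquad Q=\sigma^2+2\sigma\kappa(w,w)-|\kappa|_h^2-2|\omega|_h^2 .
\]
Multiply \eqref{eq:E} by $2u^2$ and integrate by parts. Then use the inequalities
\begin{gather*}
4u\langle du,\omega\rangle-2u^2|\omega|^2\le2|du|^2,\qquad-4\sigma u\,du(w)\le|du|^2+C\sigma^2u^2,\\
2\sigma\kappa(w,w)\le\tfrac12|\kappa|^2+C\sigma^2 .
\end{gather*}
As $\lambda(h)=\int(4|du|^2+\scal_hu^2)dv_h$, the result is
\[
\int_M\bigl(2Eu^2+\tfrac12|\kappa|^2u^2+|du|^2\bigr)dv_h\le\lambda(h)+C\sigma^2 .
\]
Now $E\ge|J|$ because $x\in\Iw$, and $\lambda(h)\le0$ by Theorem \ref{thm:stab}. This gives the bounds for $E$, $J$ and $\kappa$, together with $\|du\|_{L^2}^2+|\lambda(h)|=O(\sigma^2)$.

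Choose $m$ with $H^m\subset C^3$, and let $h_0\in\Fl^s$ be the limit of $h$. On a small $H^m$-ball around $h_0$, the simple eigenvalue $\lambda$ is a smooth non-positive function with bounded second derivative. Hence
\[
0\ge\lambda(h+\gamma)\ge\lambda(h)+D\lambda_h(\gamma)-C\|\gamma\|_{H^m}^2
\]
for small $\gamma$. Take for $\gamma$ the $H^m$-gradient of $\lambda$ at $h$ divided by $2C$. This is small because $D\lambda_{h_0}=0$. We get $\|D\lambda_h\|^2\le4C|\lambda(h)|=O(\sigma^2)$. The bound for $\Ric_h$ follows from \eqref{eq:perelman}, since $\|\nabla^2\log u\|_{H^{-1}}\le C\|du\|_{L^2}$.

The last assertion follows from Sobolev embedding and the interpolation inequality $\|v\|_{H^l}^2\le C\|v\|_{H^{-m}}\|v\|_{H^{2l+m}}$.
\end{proof}

\begin{proposition}\label{prop:push}
There are an open neighbourhood $\mathcal U$ of $\St^s$ in $\Iw$ and a continuous map $P\colon\mathcal U\times[-1,1]\to\Iall$ with the following properties.
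\begin{enumerate}
\item The function $\sigma$ is defined on $\mathcal U$, and its zero set is $\St^s$.
\item $P(x,0)=x$, and $P(x,s)=C_s(x)$ for $x\in\St^s$.
\item If $s\ne0$ and $s\,\sigma(x)\ge0$, then $P(x,s)\in\Is$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $x\in\Iw$ is close enough to a point of $\St^s$ and $\sigma(x)=0$, then $\kappa=0$ and $\Ric_h=0$ by Lemma \ref{lem:est}. As $\Fl^s$ is open in $\Fl$, this gives (1).

The conformal change $C_s$ produces the form $T_x+sA+s^2B$, but $sA$ need not be dominant. We therefore first alter $x$ so as to replace $A$ by its average.

Let $\Pi_h$ be the $L^2$-projection onto the vector fields dual to $h$-harmonic $1$-forms. It has constant rank and depends continuously on $h$. For Ricci flat $h$ its image consists of the parallel fields, which are also the Killing fields. So the elliptic operator $W\mapsto\Div_h(\mathcal L_Wh)-\Pi_hW$ is invertible for such $h$, and hence for all nearby $h$. Let $W$ be the preimage of $-(n-1)Z$, and put $q_1=\mathcal L_Wh$ and $\Theta=\Pi_hW$. Then
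\begin{equation}\label{eq:q1}
\Div_hq_1+(n-1)Z=\Theta .
\end{equation}
Let $\kappa_1$ correspond to $q_1$ as $\kappa$ does to $q$. Let $\overline N\ge1$ be the mean of $N$ with respect to $dv_h$, and let $\varphi$ be the solution with mean zero of
\begin{equation}\label{eq:phi}
(n-1)\Delta_h\varphi=(n-1)(N-\overline N)\sigma-\Div_h\bigl(q_1(df,\cdot)\bigr).
\end{equation}
Elliptic estimates and Lemma \ref{lem:est} give $\|q_1\|_{L^2}=O(|\sigma|)$, and also
\begin{equation}\label{eq:eps}
\varepsilon^2=o(|\sigma|),\qquad\text{where }\ \varepsilon=\|\kappa\|_{C^2}+\|\kappa_1\|_{C^2}+\|\varphi\|_{C^3}+\|\Ric_h\|_{C^0}.
\end{equation}

We claim that $\Theta=o(|\sigma|)$. Let $X$ be an element of the image of $\Pi_h$ with unit $L^2$-norm. Then $\nabla X\to0$ in every $C^l$-norm. By \eqref{eq:q1},
\[
\int\langle\Theta,X\rangle=(n-1)\int\langle Z,X\rangle-\int\langle q_1,\nabla X\rangle ,
\]
and the last integral is $o(|\sigma|)$. Pairing \eqref{eq:J} with $fX$ and using $\Div_hG_h=0$, we find
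\[
\int\langle Z,X\rangle=-\int f\langle J,X\rangle-\tfrac12\int fQ\,df(X)-\int f\langle q,\nabla X\rangle-\tfrac12\int f^2\langle G_h,\nabla X\rangle .
\]
By Lemma \ref{lem:est}, the first two terms on the right are $O(\sigma^2)$, and the other two are bounded by $C|\sigma|\,\|\nabla X\|_{H^m}$. The $L^2$-norm and the $C^0$-norm are uniformly equivalent on harmonic fields, so the claim follows.

Now consider the static metrics
\[
\bar g_s=-e^{-2(n-2)s\varphi}dt^2+e^{2s\varphi}h .
\]
The Einstein tensor of a metric $-v^2dt^2+\hat h$ is $\frac12v^2\scal_{\hat h}dt^2+G_{\hat h}-v^{-1}(\hat\nabla^2v-(\hat\Delta v)\hat h)$. For $\bar g_s$, the first order changes of the last two summands are $\mp s(n-2)(\nabla^2\varphi-(\Delta\varphi)h)$, so they cancel. Thus for $|s|\le1$,
\[
\overline G_s=\overline G_0-s(n-1)(\Delta_h\varphi)\,dt^2+O(|s|\varepsilon^2).
\]
Let $(g_s,k^0_s)$ be the data which $\bar g_s$ induces on the graph of $f$, and define
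\[
y_s=(g_s,\ k_s^0+\kappa+s\kappa_1),\qquad P(x,s)=C_s(y_s).
\]
Here $C_s$ is formed with the functions $f$ and $N$ belonging to $x$. No choices are involved, $P$ is continuous, and (2) holds.

To check (3), identify the bundles $\overline TM$ of $y_s$ and of $x$ by the positive symmetric isometry between $g_s$ and $g$. It differs from the identity by $O(|s|\varepsilon)$. Expand $T_{y_s}$ in powers of $\kappa+s\kappa_1$ as in Lemma \ref{lem:EJ}. The coefficients of the linear and quadratic parts, and the unit normal, differ from those at $s=0$ by $O(|s|\varepsilon)$. Since $\overline G_0$, $\kappa$ and $\kappa_1$ are $O(\varepsilon)$, we get
\[
T_{y_s}=T_x+s\bigl[-(n-1)\Delta_h\varphi-\Div_h(q_1(df,\cdot)),\ \Div_hq_1\bigr]+O(|s|\varepsilon^2).
\]
As $y_s-x=O(|s|\varepsilon)$ in $C^1$, formula \eqref{eq:conf} applied to $y_s$ adds to this the terms $sA+s^2B+O(s^2\varepsilon)$. By Lemma \ref{lem:EJ}, \eqref{eq:q1} and \eqref{eq:phi}, the total is
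\[
T_x+s\Bigl(\bigl[(n-1)\overline N\sigma,\ \Theta\bigr]+O(\varepsilon^2)\Bigr)+s^2\bigl(B+O(\varepsilon)\bigr),
\]
with errors uniform in $s$. The first summand is dominant. Let $x$ be sufficiently close to $\St^s$. Then the second summand is dominant when $s\sigma\ge0$, by \eqref{eq:eps} and the claim. The third is strictly dominant when $s\neq0$. Hence every point of $\St^s$ has an open neighbourhood on which (1)--(3) hold, and we let $\mathcal U$ be their union.
\end{proof}

We will use some standard facts about absolute neighbourhood retracts (ANRs), for which see \cite[Chapter 6]{Sa}. Metrizable manifolds modelled on Fr\'echet spaces are ANRs. A metrizable space is an ANR if it has a homotopy which starts at the identity and, at all positive times, takes values in a subspace which is an ANR. The inclusion of a closed ANR into an ANR is a cofibration.

\begin{proof}[Proof of Theorem \ref{thm:C}] (Assuming Theorem \ref{thm:D}.)
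Write $\mathcal X=\Iw\setminus\St^s$ and $\mathcal U_\pm=\{x\in\mathcal U:\pm\sigma(x)\ge0\}$. Choose a continuous function $\delta\colon\mathcal U\to(0,1]$ such that $P(x,\pm s)\in\mathcal U$ for $x\in\mathcal U_\pm$ and $0\le s\le\delta(x)$.

We claim that these paths stay in $\mathcal U_\pm$. For $s>0$ they lie in $\Is$, so $\sigma$ does not vanish on them. This proves the claim if $\sigma(x)\ne0$. For $x\in\St^s$ the sign in question is a locally constant function of $x$, so we may assume that $f=0$. Then $P(x,s)=(h,sh)$, and $\sigma(P(x,s))=ns$.

Thus $\mathcal U_\pm$ is deformed instantly into $\mathcal U_\pm\cap\Is$, which is open in $\Iall$. So $\mathcal U_\pm$ is an ANR. By Theorem \ref{thm:stab} and the remark after Lemma \ref{lem:jang}, $\St^s$ is an ANR as well. Hence the inclusions $\St^s\subset\mathcal U_\pm$ are cofibrations.

We now cut $\Iw$ open along the closed set $\St^s$. Choose a continuous function $\beta\colon\Iw\to[0,1]$ with support in $\mathcal U$ and equal to $1$ on $\St^s$. Let $\widehat{\mathcal X}\subset\Iw\times\R$ consist of the points $(x,\pm\beta(x))$ with $x\in\mathcal U_\pm$ and the points $(x,0)$ with $x\notin\mathcal U$. It is the union of a copy of $\mathcal X$ and two closed copies $\St_\pm$ of $\St^s$. Near $\St_\pm$ it agrees with $\mathcal U_\pm$, so $\St_+\sqcup\St_-\subset\widehat{\mathcal X}$ is a cofibration. The homotopy $P(x,\pm t\beta(x)\delta(x))$, $0\le t\le 1$, shows that $\mathcal X\hookrightarrow\widehat{\mathcal X}$ is a homotopy equivalence.

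Since $\mathcal U_+$ and $\mathcal U_-$ form a closed cover of $\mathcal U$, the space $\Iw$ is the quotient of $\widehat{\mathcal X}$ obtained by identifying $\St_+$ with $\St_-$. By the cofibration property, it is homotopy equivalent to $\widehat{\mathcal X}$ with the cylinder $\St^s\times[-1,1]$ attached along $\St_\pm$. The attaching maps are homotopic to $x\mapsto C_{\pm1}(x)\in\Is$. Scaling $f$ to zero deforms them further to $x\mapsto x_\pm(h)$, and moving $h$ linearly to $g_*$ makes them constant. As $\St^s\simeq\Fl^s$, this proves the first assertion.

For the splitting we may replace $\mathcal X$ and $\Fl^s$ by CW approximations. If $x_+$ and $x_-$ are joined by a path in $\mathcal X$, mapping $\Sigma\Fl^s$ onto this path gives a retraction onto $\mathcal X$. Otherwise we retract onto the component of $x_+$ by collapsing $\Sigma\Fl^s$ and the component of $x_-$ to the point $x_+$, and similarly for $x_-$. The remaining components are unaffected by the attachment. The last assertion follows from Theorem \ref{thm:A}.
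\end{proof}

\section{Causal Killing Fields and Harmonic Spinors}\label{sec:Killing}

In this section we prove Theorems \ref{thm:D} and \ref{thm:B}. From Section \ref{sec:def} we use only the notation and the criterion \eqref{eq:impr}.

Let $g$ be a metric, $N_0>0$ a function and $Y_0$ a vector field on $M$. On $\R\times M$ consider the Lorentzian metric
\begin{equation}\label{eq:stat}
\bar g=-N_0^2dt^2+g_{ab}(dx^a+Y_0^adt)(dx^b+Y_0^bdt),
\end{equation}
the Killing development of \cite{BC}. The level sets of $t$ are Cauchy hypersurfaces with second fundamental form $-\mathcal L_{Y_0}g/2N_0$. The field $V=\partial_t$ is Killing, and it is causal if $|Y_0|\le N_0$.

Write $F=\overline\nabla V$. On any spacelike hypersurface, with second fundamental form $k$ and $H=\tr k$, decompose $V=N\nu+Y$. We have the standard identities
\begin{gather}
Nk+\tfrac12\mathcal L_Yg=0,\qquad F\nu=\nabla N+k(Y),\qquad\Div(F\nu)=\overline\Ric(\nu,V),\label{eq:killing}\\
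\Delta N=\bigl(|k|^2+\overline\Ric(\nu,\nu)\bigr)N-dH(Y),\label{eq:jacobi}
\end{gather}
in which $g$ is the induced metric. The last one follows from the other three and the Codazzi equation.

We need one result from the literature: the existence of closed hypersurfaces of prescribed mean curvature between barriers. In our situation it reads as follows.

\begin{theorem}[\cite{Ge1}, \cite{Ba}, \cite{Ge2}]\label{thm:PMC}
Assume that $V$ is causal, and let $H_0$ be the mean curvature of the level sets of $t$. Let $\chi\colon\R\to\R$ be smooth, with $\chi(-R)<H_0<\chi(R)$ for some $R>0$. Then there is a smooth function $v\colon M\to[-R,R]$ whose graph is spacelike and has mean curvature $\chi(v)$.
\end{theorem}

The cited theorems provide a spacelike Cauchy hypersurface. This is a graph in our coordinates because the orbits of $V$ are inextendible causal curves.

\begin{theorem}\label{thm:split}
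Suppose that $V$ is causal and that $\overline\Ric=\eta\,V^\flat\otimes V^\flat$, where $\eta\ge0$ and $\eta\,\bar g(V,V)=0$. Then $V$ is parallel, and $\bar g$ is isometric to a product $-dt^2+h$ on $\R\times M$ with $h$ Ricci flat.
\end{theorem}

\begin{proof}
The measure $d\mu=N\,dv$ is the same for all spacelike graphs, viewed as a measure on $M$, because it is the contraction of the volume form of $\bar g$ with $V$. For $0<\epsilon\le1$, Theorem \ref{thm:PMC} gives a graph $M_\epsilon$ with $H=\epsilon t$, defined by a function $v_\epsilon$ with $|v_\epsilon|\le C/\epsilon$. Constants $C$ are independent of $\epsilon$.

We begin with three estimates on $M_\epsilon$. The square of its volume density relative to $g$ is
\[
\bigl(1+dv_\epsilon(Y_0)\bigr)^2-N_0^2|dv_\epsilon|_g^2\le1+2\,dv_\epsilon(Y_0),
\]
as $|Y_0|\le N_0$. The Cauchy--Schwarz inequality and an integration by parts give
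\begin{equation}\label{eq:vol}
\mathrm{vol}(M_\epsilon)\le C(1+\max|v_\epsilon|)^{1/2}\le C\epsilon^{-1/2}.
\end{equation}
Since $dt(Y)=1-N\,dt(\nu)$, equation \eqref{eq:jacobi} implies
\begin{equation}\label{eq:N}
\Delta N\ge|k|^2N+\epsilon\bigl(N\,dt(\nu)-1\bigr).
\end{equation}
If $\nu_0$ is the normal of the level sets of $t$, then $0<N=-\bar g(V,\nu)\le-2N_0\,\bar g(\nu_0,\nu)=2N_0^2\,dt(\nu)$. At a maximum of $N$ we have $N\,dt(\nu)\le1$ by \eqref{eq:N}, and so
\begin{equation}\label{eq:Nbound}
N\le C .
\end{equation}
Multiplying \eqref{eq:N} by $N$ and integrating gives $\int(|dN|^2+N^2|k|^2)dv\le\epsilon\,\mu(M)$. As $|Y|\le N$, it follows from \eqref{eq:killing} that
\begin{equation}\label{eq:Fnu}
\int_{M_\epsilon}|F\nu|^2dv\le C\epsilon .
\end{equation}

Next we show that $F=0$. Since $\overline\Ric(V,V)=0$, Bochner's formula reads $\frac12\Box\,\bar g(V,V)=\bar g(F,F)$. Integrating over $(\R/\mathbb Z)\times M$, we get $\int\bar g(F,F)d\mu=0$. Let $|F|_\nu$ be the norm of $F$ in the Riemannian metric $\bar g+2\nu^\flat\otimes\nu^\flat$. As $F$ is skew, $|F|_\nu^2=\bar g(F,F)+4|F\nu|^2$. So \eqref{eq:Nbound} and \eqref{eq:Fnu} yield
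\begin{equation}\label{eq:F}
\int_{M_\epsilon}|F|_\nu^2\,d\mu\le C\epsilon .
\end{equation}
The tensor $F$ is independent of $t$, and $|\bar g(F,F)|\le|F|_\nu^2$. Hence $\bar g(F,F)$ vanishes identically.

Over a compact set on which $V$ is timelike, \eqref{eq:Nbound} confines $\nu$ to a compact set, so \eqref{eq:F} gives $F=0$ there. Thus $\bar g(V,V)$ is locally constant where it is non-zero, and is therefore constant. If the constant is negative, we have $F=0$ everywhere.

Otherwise $V$ is null, and differentiating $\bar g(V,V)=0$ gives $FV=0$. Choose a complement of $\R V$ in $V^\perp$. Then $F=V\wedge b+F'$, with a vector $b$ and a bivector $F'$ in this complement. From $\bar g(F,F)=0$ we get $F'=0$. Consequently $|F\nu|=N|b|$ for every future unit vector $\nu$. By \eqref{eq:vol} and \eqref{eq:Fnu},
\[
\int_M|b|\,d\mu=\int_{M_\epsilon}|F\nu|\,dv\le\bigl(C\epsilon\,\mathrm{vol}(M_\epsilon)\bigr)^{1/2}\le C\epsilon^{1/4}.
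\]
So $b=0$, and $V$ is parallel in this case too.

We now claim that there is $L>0$ such that for all $p,p'\in M$ there is a future timelike curve from $(0,p)$ to $(L,p')$. This property is open in $(p,p')$, and it persists when $L$ increases because $V$ is causal. By compactness it suffices to treat a single pair. If $V$ is timelike, take $r\mapsto(Lr,c(r))$, where $c\colon[0,1]\to M$ is any smooth path from $p$ to $p'$ and $L$ is large.

If $V$ is null, then $-V^\flat$ is the pull-back of $\vartheta=-g(Y_0,\cdot)$. So $\vartheta$ is a closed $1$-form on $M$ without zeros. It is not exact, and hence there is a path $\gamma$ from $p$ to $p'$ with $a=\int_\gamma\vartheta>0$. Let $\Psi$ be the flow of a vector field on which $\vartheta$ equals $1$. This flow preserves $\vartheta$. The path
\[
c(r)=\Psi_{ar-\int_0^r\gamma^*\vartheta}\bigl(\gamma(r)\bigr)
\]
joins $p$ to $p'$ and satisfies $\vartheta(\dot c)=a$. The velocity of $r\mapsto(Lr,c(r))$ has square $|\dot c|_g^2-2La$, which is negative for large $L$. The claim is proved.

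If the graph of $v$ is spacelike, then $t-v$ increases along future timelike curves. The claim therefore gives $\max v-\min v\le L$. Apply Theorem \ref{thm:PMC} with a non-decreasing function $\chi$ which vanishes on $[-L,L]$ and is unbounded in both directions. The mean curvature of the resulting graph does not change sign. But $NH=-\Div Y$ has integral zero, so $H=0$.

Integrating \eqref{eq:jacobi} over this graph shows that $k=0$ and $\eta=0$, and that $N$ is constant. By \eqref{eq:killing}, $Y$ is a Killing field of the induced metric $h$. Write $\bar g$ in the form \eqref{eq:stat} with this graph as the level set $t=0$, and let $\Psi^Y$ be the flow of $Y$. Then $(t,p)\mapsto(Nt,\Psi^Y_t(p))$ is an isometry onto $-dt^2+h$. As $\eta=0$, the metric $h$ is Ricci flat.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
We first record two variational formulas. Dots denote derivatives in a direction $\xi=(\gamma,l)$ at $x=(g,k)$. Fix $N$ and $Y$. If $\gamma=0$, an integration by parts gives
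\begin{equation}\label{eq:var1}
\int\bigl(N\dot\rho+\dot j(Y)\bigr)dv_g=-\int\bigl\langle l-(\tr l)g,\ Nk+\tfrac12\mathcal L_Yg\bigr\rangle dv_g .
\end{equation}
Now suppose that $N>0$ and $k=-\mathcal L_Yg/2N$. Let $\bar g$ be the metric \eqref{eq:stat} formed from $g$, $N$ and $Y$. By the last identity in \eqref{eq:killing},
\[
\int\bigl(N\rho+j(Y)\bigr)dv_g=\int\overline G(\nu,V)\,dv_g=\tfrac12\int\overline{\scal}\;N\,dv_g .
\]
The right hand side is half the Einstein--Hilbert action of $(\R/\mathbb Z)\times M$. Vary $g$ in the direction $\gamma$, with $N,Y$ fixed and $k=-\mathcal L_Yg/2N$. If $N\rho+j(Y)=0$ at $x$, then for this variation
\begin{equation}\label{eq:var2}
\int\bigl(N\dot\rho+\dot j(Y)\bigr)dv_g=-\tfrac12\int N\langle\overline G|_{TM},\gamma\rangle\,dv_g .
\end{equation}

If $x$ is a static slice, take $N\nu+Y=\partial_t$. Both right hand sides vanish, so the image of $D\Phi_x$ is annihilated by a functional which is positive on $\mathcal C$. As $\Phi(x)=0$, condition \eqref{eq:impr} cannot hold.

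Conversely, suppose that $x\in\Iw$ is not improvable. The affine space $\Phi(x)+\operatorname{im}D\Phi_x$ then misses the open convex cone $\mathcal C$. By the Hahn--Banach theorem, there is a non-zero vector valued measure which is non-negative on $\mathcal C$ and non-positive on this affine space. It vanishes on $\operatorname{im}D\Phi_x$, and also on $\Phi(x)\in\overline{\mathcal C}$. Using $dv_g$ and $b_g$, we regard it as a distributional section $N\nu+Y$ of $\overline TM$. For all $\xi$ we then have
\begin{equation}\label{eq:adj}
\int\bigl(N\dot\rho+\dot j(Y)+j(\dot b_gb_g^{-1}Y)\bigr)dv_g=0 .
\end{equation}

Taking $\gamma=0$ gives $Nk+\frac12\mathcal L_Yg=0$, by \eqref{eq:var1}. Differentiating this, as for Killing fields, expresses $\nabla^2Y$ linearly in terms of $Y$, $N$ and $dN$. Taking $l=0$ expresses $\nabla^2N-(\Delta N)g$, and hence $\nabla^2N$, linearly in terms of $N$, $Y$ and $\nabla Y$. All coefficients are smooth. It follows that $N$ and $Y$ are smooth, and that they are determined by their $1$-jets at one point.

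Non-negativity on $\mathcal C$ means that $N\ge|Y|$. At a zero of $N$, both $N$ and $Y$ would therefore vanish to second order. So $N>0$ everywhere, and $x$ is the data set of the slice $t=0$ in the Killing development of $(g,N,Y)$.

The function $N\rho+j(Y)$ is non-negative and has integral zero, so it vanishes. Hence $j=-\rho\,Y^\flat/N$, and $|Y|=N$ wherever $\rho\ne0$. The symmetric part of $\dot b_gb_g^{-1}$ is $-\frac12\gamma$, so the last term in \eqref{eq:adj} is $\rho\,\gamma(Y,Y)/2N$. Comparison with \eqref{eq:var2} gives $\overline G|_{TM}=\rho N^{-2}Y^\flat\otimes Y^\flat$. Together with $\overline G(\nu,\cdot)=T_x$ this says that
\[
\overline G=\rho N^{-2}\,V^\flat\otimes V^\flat .
\]
This tensor is trace free, so it equals $\overline\Ric$. By Theorem \ref{thm:split}, the spacetime is a product $-dt^2+h$ with $h$ Ricci flat. A spacelike Cauchy hypersurface in such a product is a graph. Pulling $h$ back by the projection, we see that $x\in\St$.
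\end{proof}

Now let $M$ be spin. An initial data set determines a spinor bundle for $\overline TM$, with a positive definite inner product and a connection $\overline\nabla$. For a hypersurface in a spacetime, $\overline\nabla$ is the restriction of the ambient spin connection. The Dirac--Witten operator $\overline D=\sum_{a=1}^ne_a\cdot\overline\nabla_{e_a}$ is elliptic and self-adjoint. It satisfies Witten's formula
\begin{equation}\label{eq:witten}
\|\overline D\psi\|^2=\|\overline\nabla\psi\|^2+\tfrac12\int_MT_x(V_\psi)\,dv_g ,
\end{equation}
where $V_\psi$ is a future causal vector with $\nu$-component $|\psi|^2$; see \cite{PT}, \cite{Gl1}. The formula is unchanged by twisting with a flat bundle of Hilbert spaces. The following proof applies equally to the Clifford-linear version of $\overline D$ used in \cite{Gl1}. Complexification does not affect invertibility, so we work over $\mathbb C$.

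\begin{proof}[Proof of Theorem \ref{thm:B}]
For a static slice, the spinor bundle of $\overline TM$ is isomorphic, as a bundle with connection, to a sum of copies of the spinor bundle of $(M,h)$. Suppose that $h\in\Fl^s$. The parallel spinors on the universal cover form a non-zero finite dimensional unitary representation of $\pi=\pi_1(M)$. Twisting with the dual representation produces a non-zero parallel twisted spinor on $M$, and this lies in the kernel of the twisted Dirac--Witten operator. So $\St^s$ is disjoint from $\Iinv$.

Conversely, let $x\in\Iw\setminus\Iinv$, and let $\mathcal E$ be the Hilbert $C^*\pi$-module on which the Mishchenko-twisted operator $\overline D$ acts. As in \cite{SW}, we look for a representation in which there is an actual kernel. We know nothing about $\pi$ yet, so we allow it to be infinite dimensional. The operator $\exp(-\overline D{}^2)$ is a positive element of norm one in the algebra $\mathcal K(\mathcal E)$ of compact operators. Choose a state which takes the value $1$ on it. The cyclic vector $\psi$ of the associated representation is then fixed by $\exp(-\overline D{}^2)$. Every non-degenerate representation of $\mathcal K(\mathcal E)$ has the form $\mathcal E\otimes_{C^*\pi}\mathcal H$, for a unitary representation $\mathcal H$ of $\pi$ \cite{Ri}. So $\psi$ is a non-zero $\mathcal H$-twisted spinor with $\overline D\psi=0$. It is smooth by ellipticity, and it is parallel by \eqref{eq:witten}.

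Suppose that $x$ were improvable in the direction $\xi$. Identify the spinor bundles of the data $x+t\xi$ isometrically and smoothly in $t$, and apply \eqref{eq:witten} for these data to $\psi$. The left hand side is $O(t^2)$, while the right hand side is at least $ct$ with $c>0$. This is impossible for small $t>0$, so $x\in\St$ by Theorem \ref{thm:D}.

On the universal cover the twisting bundle is trivial. A suitable component of the lift of $\psi$ is therefore a non-zero parallel spinor for $h$. Thus $x\in\St^s$.
\end{proof}

\section{Applications to Homotopy Groups and Spacetimes}\label{sec:appl}

It remains to deduce Theorems \ref{thm:E} and \ref{thm:F} from the corresponding facts about $\Is$.

\begin{proof}[Proof of Theorem \ref{thm:E}]
By Theorem \ref{thm:B} we have $\Is\subset\Iw\setminus\St^s\subset\Iinv$. Composing the splitting of Theorem \ref{thm:C} with the second inclusion gives the required homomorphism $\pi_m(\Iw)\to\pi_m(\Iinv)$.

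Gl\"ockle's index difference $\pi_m(\Is,(g_0,0))\to KO_{n+m}$ factors through the space of data with invertible untwisted Dirac--Witten operator \cite{AG}, \cite[Appendix A]{GG}. Hence it factors through $\pi_m(\Iinv)$, and so through $\pi_m(\Iw)$. Let $\mathcal P$ be the space of positive scalar curvature metrics on $M$. By the main theorem of \cite{Gl1}, the image of Gl\"ockle's homomorphism contains the image of Hitchin's index difference $\pi_{m-1}(\mathcal P,g_0)\to KO_{n+m}$. For $n\ge6$ the latter is non-zero whenever $KO_{n+m}\ne0$, by \cite[Theorem A]{BERW}.
\end{proof}

We remark that in the presence of a positive scalar curvature metric $g_0$, the data $(g_0,sg_0)$ join $x_-(g_0)$ to $x_+(g_0)$ in $\Is$. The proof of Theorem \ref{thm:C} then shows that the inclusion $\Is\hookrightarrow\Iinv$ itself extends over $\Iw$, up to homotopy.

\begin{proof}[Proof of Theorem \ref{thm:F}]
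By Theorem \ref{thm:A}, $x_+$ and $x_-$ lie in different path-components of $\Iw\setminus\St$. So any path between them in $\Iw$ meets $\St$, and this forces $\Fl\ne\emptyset$. Conversely, for $h\in\Fl$ the data $(h,sh)$ join $x_-(h)$ to $x_+(h)$. This proves (1).

For (2), let $(g,k)\in\Iw$ satisfy $\tr k>0$. Replacing $k$ by $k+sg$ with $s>0$ increases $\rho$ and leaves $j$ unchanged. For large $s$, the segment from $(g,k+sg)$ to $(g,sg)$ lies in $\Is$. So $(g,k)$ is joined to $x_+$ by a path which lies in $\Is$ except at its starting point. In the same way, data with $\tr k<0$ are joined to $x_-$.

If leaves of both kinds existed, some leaf would therefore be a static slice, by (1). The Einstein tensor vanishes along this leaf, by the dominant energy condition. It then vanishes everywhere, by the conservation theorem \cite[Section 4.3]{HE}. By \cite{CG}, the spacetime embeds into the maximal vacuum development of the leaf, which is the geodesically complete product $-dt^2+h$. There every closed spacelike hypersurface satisfies $\int NH\,dv=0$ with $N>0$, by \eqref{eq:killing}. This contradicts the existence of a leaf with $H>0$.
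\end{proof}

\end{document}
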